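\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\BL}{\operatorname{BL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Brascamp--Lieb inequalities via an adapted heat flow]{The Brascamp--Lieb inequalities:\\ finiteness and extremals via an adapted heat flow}
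\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bennett, Carbery, Christ and Tao which characterises finiteness of the Brascamp--Lieb constant and provides gaussian extremisers for simple data. Lieb's theorem is proved along the way. The main tool is a heat flow whose diffusion matrix is, at each instant, the inverse of the Fisher information matrix of the solution. Monotonicity along this flow needs only the scaling condition, so there is no reduction to geometric data, no factorisation through critical subspaces and no mass transport. The determinant inequality that remains is proved by counting eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

The inequalities of H\"older, Young and Loomis--Whitney belong to a single family, whose study began with Brascamp and Lieb \cite{BL}. We use the terminology of \cite{BCCT}.

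\begin{definition}[Brascamp--Lieb constants]
A \emph{Brascamp--Lieb datum} $(\B,\p)$ consists of Euclidean spaces $H,H_1,\dots,H_m$, of dimensions $n,n_1,\dots,n_m$, linear maps $B_j:H\to H_j$, and exponents $p_j\ge0$. An \emph{input} is a tuple $\f=(f_j)$ of non-negative measurable functions on the $H_j$ with $0<\int f_j<\infty$. The constant $\BL(\B,\p)$ is the supremum over all inputs of
\[
\BL(\B,\p;\f):=\frac{\int_H\prod_j(f_j\circ B_j)^{p_j}}{\prod_j\bigl(\int_{H_j}f_j\bigr)^{p_j}}.
\]
A \emph{gaussian input} is a tuple $\A=(A_j)$ of positive definite operators on the $H_j$. When $f_j(x)=\exp(-\pi\langle A_jx,x\rangle)$, the ratio above equals
\[
\BL_\g(\B,\p;\A):=\left(\frac{\prod_j(\det A_j)^{p_j}}{\det\bigl(\sum_jp_jB_j^*A_jB_j\bigr)}\right)^{1/2}\in(0,\infty],
\]
and $\BL_\g(\B,\p)$ denotes the supremum over $\A$. The datum is \emph{extremisable} if the first supremum is finite and attained, and \emph{gaussian-extremisable} if the second is.
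\end{definition}

\begin{example}[An endpoint of Young's inequality]\label{young}
For the maps $x$, $y$, $x-y$ on $\R^2$, with $\p=(1,\frac12,\frac12)$, the Cauchy--Schwarz inequality in $y$ gives $\BL(\B,\p)\le1$. Gaussians approach this bound as $f_1$ concentrates at the origin, but none attains it.
\end{example}

Clearly $\BL_\g(\B,\p)\le\BL(\B,\p)$. Lieb showed that nothing is lost by restricting to gaussians.

\begin{theorem}[Lieb's theorem, \cite{L}]\label{lieb}
Every datum satisfies $\BL(\B,\p)=\BL_\g(\B,\p)$.
\end{theorem}

\begin{definition}[Simplicity]
A non-zero proper subspace $V$ of $H$ is \emph{critical} if $\dim V=\sum_jp_j\dim(B_jV)$. A datum without critical subspaces is \emph{simple}.
\end{definition}

The next statement is the main theorem of Bennett, Carbery, Christ and Tao \cite[Theorems 1.13 and 1.15]{BCCT}.

\begin{theorem}[Finiteness and extremisers]\label{main}
For any datum $(\B,\p)$ the following are equivalent.
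\begin{itemize}
\item[(a)] $\BL(\B,\p)<\infty$.
\item[(b)] $\BL_\g(\B,\p)<\infty$.
\item[(c)] The datum obeys the scaling condition
\begin{equation}\label{scaling}
n=\sum_jp_jn_j
\end{equation}
and the dimension condition
\begin{equation}\label{dimension}
\dim V\le\sum_jp_j\dim(B_jV)\quad\text{for every subspace }V\subseteq H.
\end{equation}
\end{itemize}
A simple datum with these properties is both gaussian-extremisable and extremisable.
\end{theorem}

Our purpose is to prove Theorems \ref{lieb} and \ref{main} in full, using only calculus, linear algebra and Jensen's inequality. The further structure and uniqueness results of \cite{BCCT} are not treated here.

The earlier proofs of Theorem \ref{lieb} that we know are of three kinds. Lieb \cite{L} produces maximisers for an auxiliary problem and identifies them by a doubling argument; \cite{AJN} is an entropic relative. Barthe \cite{Barthe} uses mass transport, and so relies on Brenier's theorem and the regularity of the transport map; see also \cite{Courtade}. The third kind uses heat flow, in functional \cite{CLL,BCCT}, entropic \cite{CC,DT} or stochastic \cite{Lehec} form. These flows have a fixed diffusion matrix, which is read off from a gaussian extremiser. Data such as Example \ref{young} therefore call for a second argument. One either factorises the constants through critical subspaces and inducts on the dimension \cite[Sections 4--5]{BCCT}, or approximates by regularised and localised problems \cite[Section 8]{BCCT}. There is also a direct inductive proof of (a)$\iff$(c) in \cite{BCCT2}, which does not yield extremisers.

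We remove the second argument by letting the solution choose the diffusion matrix. Let $Y$ be a random vector in $H$ with entropy $h(Y)$ and Fisher information matrix $J$. Adding gaussian noise of covariance $J^{-1}dt$ raises $h(Y)$ by exactly $\frac n2\,dt$, and raises $h(B_jY)$ by at most $\frac{n_j}2\,dt$. By \eqref{scaling}, the quantity $h(Y)-\sum_jp_jh(B_jY)$ does not decrease. The accumulated noise grows exponentially in every direction, so it eventually dominates the initial vector, and Lieb's theorem follows. It does not matter whether an extremiser exists.

\begin{remark}[Sources]
Our argument is closest to that of Carlen and Cordero-Erausquin \cite{CC}, from which we take the passage between functions and entropies and the comparison of Fisher informations along a heat flow. The facts in Lemma \ref{fisher} are classical; see \cite{Stam,Blachman,Zamir}. Noise governed by a differential equation appears, with scalar rates, in the Stam--Blachman proof of the entropy power inequality \cite{Stam,Blachman}, and matrix-valued feedback is familiar from Eldan's stochastic localisation \cite{Eldan}. The determinant functional of Section \ref{gauss-sec} is standard; see \cite{Lehec}. The compactness step \eqref{uniform} is the ``perceptivity'' of B\'enard and He \cite{BH}, which quantifies \cite[Lemma 5.1]{BCCT}. What we have not found in the literature is the use of the flow \eqref{flow} to prove Lieb's theorem, and the eigenvalue count in Proposition \ref{count}. The count replaces the greedy selection of bases and the telescoping products of \cite{BCCT,BH}.
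\end{remark}

{\bf Guide to the paper.} Section \ref{gauss-sec} disposes of degenerate data and introduces a functional $\Phi$ of a single covariance matrix. In Section \ref{flow-sec} we run the flow and prove Theorem \ref{lieb}. In Section \ref{finite-sec} we estimate $\Phi$ and prove Theorem \ref{main}. None of the results mentioned above is assumed.

\section{Gaussian inputs and covariances}\label{gauss-sec}

Indices with $p_j=0$ or $n_j=0$ play no part in either theorem, and we delete them. If \eqref{scaling} fails, the inputs $A_j=\lambda\id$ with $\lambda\to0$ or $\lambda\to\infty$ show that $\BL_\g(\B,\p)=\infty$. Suppose instead that \eqref{scaling} holds but some $B_j$ is not surjective. Then \eqref{dimension} fails for $V=H$. Moreover $\BL_\g(\B,\p)=\infty$, since enlarging $A_j$ on $(B_jH)^\perp$ does not change $B_j^*A_jB_j$. In these cases both theorems hold, with (a)--(c) all false.

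The remaining case with $n=0$ is trivial. \emph{From now on we assume that $n$, $n_j$ and $p_j$ are positive, that each $B_j$ is surjective, and that \eqref{scaling} holds.}

We order self-adjoint operators as quadratic forms. For $S>0$ on $H$, put
\[
\Phi(S):=\frac12\log\det S-\frac12\sum_jp_j\log\det(B_jSB_j^*),\qquad D:=\sup_{S>0}\Phi(S).
\]

\begin{lemma}[From covariances to inputs]\label{dual}
If $S>0$ and $A_j:=(B_jSB_j^*)^{-1}$, then $\BL_\g(\B,\p;\A)\ge e^{\Phi(S)}$. In particular
\[
e^D\le\BL_\g(\B,\p)\le\BL(\B,\p).
\]
\end{lemma}

\begin{proof}
Let $M:=\sum_jp_jB_j^*A_jB_j$. Then $\tr(SM)=\sum_jp_jn_j=n$. The arithmetic-geometric mean inequality for the eigenvalues of $S^{1/2}MS^{1/2}$ gives $\det M\le1/\det S$, which is the claim.
\end{proof}

\section{The adapted heat flow, and Lieb's theorem}\label{flow-sec}

The entropy of a random vector $Y$ with density $u$ is $h(Y):=-\int u\log u$. All entropies below are finite. We need two consequences of Jensen's inequality:
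\begin{align}
h(Y)&\le-\E\log f(Y)&&\text{for any positive probability density }f,\label{gibbs}\\
h(Y)&\le h(Y+Y')&&\text{for $Y'$ independent of $Y$.}\label{concave}
\end{align}
The first holds because $\E\log(f/u)(Y)\le\log\E(f/u)(Y)\le0$. The second holds because $s\mapsto-s\log s$ is concave and the density of $Y+Y'$ is an average of translates of $u$. Taking $f$ gaussian in \eqref{gibbs} gives
\begin{equation}\label{maxent}
h(Y)\le\tfrac12\log\det(2\pi e\Cov Y),
\end{equation}
with equality when $Y$ is gaussian.

Let $X$ be a bounded random vector in $H$, with covariance $K$. For $S>0$ let $Z_S$ be an independent centred gaussian vector with covariance $S$ and density $\gamma_S$, and write
\[
Y=Y_S:=X+Z_S,\qquad u(y):=\E\gamma_S(y-X).
\]
Thus $u$ is the density of $Y$. Any derivative of $\gamma_S(y-x)$, in $y$ or in $S$, is $\gamma_S(y-x)$ times a polynomial in $y-x$. Since $X$ is bounded, $u$ has gaussian decay, while $\log u$ and its derivatives grow at most polynomially in $y$, all locally uniformly in $S$. This justifies each differentiation under the integral and each integration by parts below.

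The \emph{score} and the \emph{Fisher information matrix} of $Y$ are
\[
\rho:=-\nabla\log u(Y),\qquad J(Y):=\E[\rho\rho^*].
\]
By the bounds just noted, $J(Y_S)$ depends smoothly on $S$. If $\psi$ is a smooth vector field which, together with its Jacobian $\psi'$, grows at most polynomially, then integration by parts gives
\begin{equation}\label{ibp}
\E[\psi(Y)\rho^*]=\E[\psi'(Y)].
\end{equation}
All of this applies equally to $B_jY=B_jX+B_jZ_S$ on $H_j$, with $B_jSB_j^*>0$ in place of $S$.

\begin{lemma}[Fisher information]\label{fisher}
With $Y=Y_S$ as above:
\begin{itemize}
\item[(i)] $\frac d{dt}h(Y_S)=\frac12\tr\bigl(\dot S\,J(Y_S)\bigr)$ along any $C^1$ path $S=S(t)>0$;
\item[(ii)] $B_j^*J(B_jY)B_j\le J(Y)$ for each $j$;
\item[(iii)] $J(Y)$ is invertible, and $S\le J(Y)^{-1}\le S+K$.
\end{itemize}
\end{lemma}

\begin{proof}
The gaussian $\gamma_S$, and hence $u$, solves $\partial_tu=\frac12\div(\dot S\nabla u)$. Therefore
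\[
\frac d{dt}h(Y)=-\int(1+\log u)\,\partial_tu=\frac12\int\frac{\langle\dot S\nabla u,\nabla u\rangle}u,
\]
which is (i).

The other claims are instances of Pythagoras' theorem: for random vectors $\xi,\eta$,
\begin{equation}\label{pyth}
\E[\eta\xi^*]=\E[\eta\eta^*]\quad\Longrightarrow\quad\E[\xi\xi^*]-\E[\eta\eta^*]=\E[(\xi-\eta)(\xi-\eta)^*]\ge0.
\end{equation}
For (ii), let $w$ be the density of $B_jY$, and put $\sigma:=-\nabla\log w$ and $\eta:=B_j^*\sigma(B_jY)$. Using \eqref{ibp} first on $H$ and then on $H_j$, we find
\[
\E[\eta\rho^*]=B_j^*\,\E[\sigma'(B_jY)]\,B_j=B_j^*J(B_jY)B_j=\E[\eta\eta^*].
\]
Now apply \eqref{pyth} with $\xi=\rho$.

For (iii), take $\eta:=(S+K)^{-1}(Y-\E Y)$. Then $\E[\eta\rho^*]=(S+K)^{-1}=\E[\eta\eta^*]$ by \eqref{ibp}, so $(S+K)^{-1}\le J(Y)$. Next, differentiating the formula for $u$ shows that $\rho=\E[S^{-1}Z_S\mid Y]$. So \eqref{pyth} applies with $\eta=\rho$ and $\xi=S^{-1}Z_S$, and gives $J(Y)\le S^{-1}$. Inverting these two inequalities proves (iii).
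\end{proof}

We come to the main step. Write
\[
\Delta(Y):=h(Y)-\sum_jp_jh(B_jY).
\]
By \eqref{scaling} and the equality case of \eqref{maxent}, we have $\Delta(Z_S)=\Phi(S)$.

\begin{proposition}[Entropy inequality]\label{entropy}
For every bounded random vector $X$ and every $S_0>0$ we have $\Delta(Y_{S_0})\le D$.
\end{proposition}

\begin{proof}
Let $S=S(t)$ solve the ordinary differential equation
\begin{equation}\label{flow}
\dot S=J(Y_S)^{-1},\qquad S(0)=S_0.
\end{equation}
By Lemma \ref{fisher}(iii), $e^{-t}S$ is non-decreasing and $e^{-t}(S+K)$ is non-increasing, so
\[
e^tS_0\le S(t)\le e^t(S_0+K).
\]
For bounded times the solution thus stays in a compact subset of $\{S>0\}$, and hence it exists for all $t\ge0$.

Write $J=J(Y_S)$. Lemma \ref{fisher}(i), applied on $H$ and on $H_j$, gives
\[
\frac d{dt}h(Y_S)=\frac n2,\qquad
\frac d{dt}h(B_jY_S)=\frac12\tr\bigl(J^{-1/2}B_j^*J(B_jY_S)B_jJ^{-1/2}\bigr).
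\]
The operator inside the trace has rank at most $n_j$, and it lies between $0$ and $\id$ by Lemma \ref{fisher}(ii). Its trace is therefore at most $n_j$, and
\[
\frac d{dt}\Delta(Y_S)\ge\frac12\Bigl(n-\sum_jp_jn_j\Bigr)=0.
\]

Finally, $h(Y_S)\le h(Z_S)+\frac12\log\det(\id+S^{-1}K)$ by \eqref{maxent}, and $h(B_jY_S)\ge h(B_jZ_S)$ by \eqref{concave}. Hence
\[
\Delta(Y_{S_0})\le\Delta(Y_{S(t)})\le\Phi(S(t))+\tfrac12\log\det\bigl(\id+S(t)^{-1}K\bigr).
\]
The first term on the right is at most $D$. The second tends to zero as $t\to\infty$, because $S(t)\ge e^tS_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lieb}]
By Lemma \ref{dual} it suffices to show that $\BL(\B,\p)\le e^D$, and we may assume $D<\infty$. Consider first an input such that each $f_j$ is positive, $\log f_j$ is Lipschitz, and (by homogeneity) $\int f_j=1$. Put $F:=\prod_j(f_j\circ B_j)^{p_j}$, fix a ball $\Omega\subset H$, and let $X$ have density $F1_\Omega/\int_\Omega F$. With $Y:=X+Z_{\eps\id}$, we use \eqref{concave}, Proposition \ref{entropy} and \eqref{gibbs} in turn:
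\begin{align*}
\log\int_\Omega F-\sum_jp_j\E\log f_j(B_jX)=h(X)\le h(Y)
&\le D+\sum_jp_jh(B_jY)\\
&\le D-\sum_jp_j\E\log f_j(B_jY).
\end{align*}
As $\eps\to0$ we have $\E|Y-X|\to0$, so the last sum converges to the first. Thus $\int_\Omega F\le e^D$, and letting $\Omega$ exhaust $H$ gives $\BL(\B,\p;\f)\le e^D$.

A general $f_j$ is the limit, in $L^1$ and almost everywhere, of functions $\varphi_k+k^{-1}e^{-|x|}$ with $\varphi_k\ge0$ Lipschitz and compactly supported. These have Lipschitz logarithms. Preimages of null sets under the surjections $B_j$ are null, so Fatou's lemma extends the bound to all inputs. We conclude that
\begin{equation}\label{equal}
\BL(\B,\p)=\BL_\g(\B,\p)=e^D.\qedhere
\end{equation}
\end{proof}

\section{Necessary and sufficient conditions for finiteness}\label{finite-sec}

It remains to decide when $\Phi$ is bounded above, and to show that it has a maximum for simple data. Let $P_V$ be the orthogonal projection onto a subspace $V\subseteq H$. Note that $B_jP_VB_j^*$ has rank $\dim(B_jV)$.

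\begin{lemma}[Necessity]\label{necessary}
If $D<\infty$, then \eqref{dimension} holds.
\end{lemma}

\begin{proof}
Take $S=\id+tP_V$ and let $t\to\infty$. Then $\det S\ge t^{\dim V}$, while $\det(B_jSB_j^*)=O(t^{\dim(B_jV)})$. So $2D\ge\bigl(\dim V-\sum_jp_j\dim(B_jV)\bigr)\log t-O(1)$.
\end{proof}

A single estimate gives both sufficiency and the existence of extremisers.

\begin{proposition}[Counting eigenvalues]\label{count}
Let $\kappa\ge0$, and suppose that
\[
\sum_jp_j\dim(B_jV)\ge\dim V+\kappa
\]
for every non-zero proper subspace $V$ of $H$. Then there is $\delta>0$ such that every $S>0$, with extreme eigenvalues $\lambda_{\min}\le\lambda_{\max}$, satisfies
\[
2\Phi(S)\le n\log\frac1\delta-\kappa\log\frac{\lambda_{\max}}{\lambda_{\min}}.
\]
\end{proposition}

\begin{proof}
Let $N(T,t)$ be the number of eigenvalues of a self-adjoint operator $T$ that exceed $t$, counted with multiplicity. By the min-max principle, $N(T,t)$ is non-decreasing and lower semicontinuous in $T$. We claim that for some $\delta>0$,
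\begin{equation}\label{uniform}
\sum_jp_jN(B_jP_VB_j^*,\delta)\ge\dim V+\kappa1_{\{0<\dim V<n\}}\quad\text{for all }V\subseteq H.
\end{equation}
For a single $V$, this follows from the hypothesis and \eqref{scaling} once $\delta$ is below all the non-zero eigenvalues of the operators $B_jP_VB_j^*$. The inequality survives a small perturbation of the projection $P_V$, and any decrease of $\delta$. The set of orthogonal projections on $H$ is compact, so the claim follows.

Given $S>0$, put $S_j:=\delta^{-1}B_jSB_j^*$. For $t>0$, let $V$ be spanned by the eigenvectors of $S$ with eigenvalue greater than $t$. Then $\dim V=N(S,t)$ and $S\ge tP_V$. The latter gives $N(S_j,t)\ge N(B_jP_VB_j^*,\delta)$, so by \eqref{uniform}
\[
\sum_jp_jN(S_j,t)\ge N(S,t)+\kappa1_{[\lambda_{\min},\lambda_{\max})}(t).
\]
Integrate against $dt/t$ over $(\tau,\infty)$, where $\tau>0$ is below all the eigenvalues of $S$ and of the $S_j$. This yields
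\[
\sum_jp_j\log\det(S_j/\tau)\ge\log\det(S/\tau)+\kappa\log\frac{\lambda_{\max}}{\lambda_{\min}}.
\]
By \eqref{scaling} the terms in $\log\tau$ cancel and those in $\log\delta$ add up to $n\log(1/\delta)$. This is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{equal}, each of (a) and (b) is equivalent to $D<\infty$. By Lemma \ref{necessary} and the case $\kappa=0$ of Proposition \ref{count}, so is (c).

Now let the datum be simple and satisfy (c). The difference $\sum_jp_j\dim(B_jV)-\dim V$ takes finitely many values, and it is positive for non-zero proper $V$. So Proposition \ref{count} applies with some $\kappa>0$. By \eqref{scaling}, $\Phi(\lambda S)=\Phi(S)$ for $\lambda>0$, and we may choose a maximising sequence for $\Phi$ with $\lambda_{\min}=1$. The proposition shows that $\lambda_{\max}$ is bounded along it. A subsequence therefore converges to some $S>0$ with $\Phi(S)=D$. For $A_j:=(B_jSB_j^*)^{-1}$, Lemma \ref{dual} and \eqref{equal} give
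\[
\BL_\g(\B,\p;\A)\ge e^D=\BL_\g(\B,\p)=\BL(\B,\p).
\]
Hence the gaussians $\exp(-\pi\langle A_jx,x\rangle)$ attain both constants.
\end{proof}

\begin{remark}[An explicit bound]
Let $\alpha_j>0$, and suppose that $\sum_jp_jr_j(V)\ge\dim V$ for all $V$, where $r_j(V)$ counts the singular values of $B_j|_V$ that exceed $\alpha_j$. The same count, with $S_j:=\alpha_j^{-2}B_jSB_j^*$ and $\kappa=0$, gives
\[
\BL(\B,\p)\le\prod_j\alpha_j^{-p_jn_j}.
\]
This is the upper bound of \cite[Theorem 1.1]{BH} with the factor $n^{n/2}\prod_jp_j^{-p_jn_j/2}$ removed.
\end{remark}

\end{document}
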